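\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbf G}
\newcommand{\K}{\mathbf K}
\newcommand{\Po}{\mathbf P}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Source and absorption with boundary measure data:\\
a spectral representation and the exact solvability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $q\ge2$ and a nonnegative boundary measure $\sigma$, we prove that the
absorption ($\lambda<0$) and source ($\lambda>0$) cases of
\[
-\Delta u=\lambda u^q~~\text{in }\Omega,\qquad u=\sigma~~\text{on }\partial\Omega
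\]
are analytic continuations of each other. At each point $x$ there is a
probability measure $\nu_x$ on $[0,\infty]$ such that
\[
u_\lambda(x)^{q-1}=\Po[\sigma](x)^{q-1}\int\frac{d\nu_x(t)}{1-\lambda t}.
\]
The absorption problem is solvable if and only if $\nu_x$ has no mass at
infinity. The source problem is solvable if and only if $\nu_x$ is supported in
$[0,1/\lambda]$. The moments of $\nu_x$ are iterated Green potentials, and they
give explicit tests which locate the threshold within a universal factor tending
to $1$. For $\lambda\notin[0,\infty)$ the problem has a unique solution with
values in a sector, with no restriction on the size of $\sigma$. We also continue
the minimal solution past the threshold. The representation holds in every domain
and is false for $1<q<2$.
\end{abstract}

\section{Introduction and main results}

Let $\Omega$ be a domain of $\mathbb R^N$, $N\ge3$, let $\G$ be its Green
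operator, and let $q>1$. When $\Omega$ is bounded and smooth, we write $\Po$ for
the Poisson operator and $\rho$ for the distance to $\partial\Omega$. Given a
nonzero measure $\sigma\in\mathfrak M^+(\partial\Omega)$, we consider
\begin{equation}\label{pde}
-\Delta u=\lambda u^q~~\text{in }\Omega,\qquad u=\sigma~~\text{on }\partial\Omega .
\end{equation}
With $h=\Po[\sigma]$, the very weak solutions of \eqref{pde} are the solutions of
\begin{equation}\label{P}
u=h+\lambda\G[u^q]~~\text{a.e. in }\Omega,\qquad \G[|u|^q]\not\equiv\infty .
\end{equation}
Equation \eqref{P} makes sense for any domain and any positive harmonic function
$h$. Unless otherwise stated we work in this generality. The two signs of
$\lambda$ have been the object of two separate theories.
\smallskip

\noindent{\bf 1}- {\it The absorption case} $\lambda<0$. Gmira and V\'eron
\cite{GV} solved \eqref{pde} for every $\sigma$ when $q<\frac{N+1}{N-1}$. For
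larger $q$, a solution exists if and only if $\sigma$ vanishes on the null sets of
the boundary Bessel capacity $\operatorname{Cap}_{2/q,q'}$. This is due to Le Gall
\cite{LG}, Dynkin and Kuznetsov \cite{DK}, and Marcus and V\'eron \cite{MV}. The
size of $\sigma$ plays no role.
\smallskip

\noindent{\bf 2}- {\it The source case} $\lambda>0$. Nonnegative solutions exist
only up to a threshold
\[
\lambda^*=\sup\{\lambda\ge0:\ \eqref{P}\text{ has a nonnegative solution}\}.
\]
After the works of Bidaut-V\'eron and Vivier \cite{BVi} and of Bidaut-V\'eron and
Yarur \cite{BY}, it was proved by Bidaut-V\'eron, Hoang, Nguyen and V\'eron
\cite{BHNV} that
\begin{equation}\label{bhnv}
\lambda^*>0\iff \G[h^q]\le Ch\iff
\sigma(E)\le C'\operatorname{Cap}_{2/q,q'}(E)~\text{ for all Borel }E,
\end{equation}
for some constants $C,C'$. Their proof builds on Kalton and Verbitsky \cite{KV}.
In terms of $R_0=(q-1)\sup\G[h^q]/h$, the best bounds are
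\begin{equation}\label{gap}
R_0\le 1/\lambda^*\le\Big(\frac q{q-1}\Big)^qR_0 ,
\end{equation}
see \cite{KV,BC,GrV}. The factor in \eqref{gap} is larger than $e$, so these
criteria do not decide solvability at a given $\lambda$. An exact dual criterion,
which involves all test functions, is due to Baras and Pierre \cite{BP}.
\smallskip

Our purpose is to show that for $q\ge2$ the two theories describe a single
analytic function of $\lambda$. This yields an explicit and exact criterion for
the source problem, and it tells what becomes of the solution when $\lambda$
exceeds $\lambda^*$. Since $N\ge3$, all these exponents are critical or
supercritical.

We need some notation. We put
\[
m=q-1,\qquad\beta=\pi/m,\qquad\Lambda=\mathbb C\setminus[0,\infty),\qquad
\K[\psi]=h^{-1}\G[h^q\psi].
\]
Powers are taken with the principal branch unless another is specified. For
$\lambda\in\Lambda$ let $\vartheta_\lambda=\frac1m\arg(-\lambda)\in(-\beta,\beta)$
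and
\[
S_\lambda=\{z\neq0:\ \arg z\text{ lies between }0\text{ and }-\vartheta_\lambda\},
\]
endpoints included. A \emph{sectorial solution} is a solution $u\in C^2(\Omega)$
of \eqref{P} with values in $S_\lambda$. For $\lambda<0$ this just means a
positive solution. We call $h$ \emph{good} if \eqref{P} has a positive solution
for $\lambda=-1$.

\begin{theorem}\label{T1}
Let $q\ge2$. For each $x\in\Omega$ there is a unique probability measure $\nu_x$
on $[0,\infty]$ such that, for every $\lambda<0$,
\begin{equation}\label{rep}
u_\lambda(x):=h(x)\left(\int_{[0,\infty)}\frac{d\nu_x(t)}{1-\lambda t}\right)^{\frac1{q-1}}
\end{equation}
is the largest solution of $-\Delta u=\lambda u^q$ with $0\le u\le h$. The
following statements are equivalent.
\begin{description}
\item[1.] $h$ is good.
\item[2.] Problem \eqref{P} has a sectorial solution for some $\lambda\in\Lambda$.
\item[3.] Problem \eqref{P} has a sectorial solution for every $\lambda\in\Lambda$.
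\item[4.] $\nu_x(\{\infty\})=0$ for some $x\in\Omega$, or equivalently for every $x$.
\end{description}
Moreover, the sectorial solution is unique and is given by \eqref{rep} for all
$\lambda\in\Lambda$.
\end{theorem}

The measure $\nu_x$ is determined by the absorption problem at the single point
$x$. Nevertheless it decides the source problem. Let
\[
M_n(x)=\int_{[0,\infty]}t^n\,d\nu_x(t).
\]

\begin{theorem}\label{T2}
Let $q\ge2$ and $\lambda>0$. The following statements are equivalent.
\begin{description}
\item[1.] Problem \eqref{P} has a nonnegative solution.
\item[2.] $\nu_x$ is supported in $[0,1/\lambda]$ for some $x\in\Omega$, or
equivalently for every $x$.
\item[3.] For some $x\in\Omega$, $M_n(x)\le\lambda^{-n}$ for all $n\ge1$.
\end{description}
In this case the minimal solution is given by \eqref{rep}.

Moreover $M_1=(q-1)\G[h^q]/h$. If $M_1$ is unbounded, then $\lambda^*=0$. If it is
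bounded, then $\sum M_n\lambda^n=\phi^{q-1}$, where $\phi$ is the formal power
series solution of $\phi=1+\lambda\K[\phi^q]$. The numbers
$R_n=\sup_\Omega M_{n+1}/M_n$ are then nondecreasing, and
\begin{equation}\label{hier}
R_n\le\frac1{\lambda^*}\le\Big(1+C\,\frac{\log n}{n}\Big)R_n\qquad\forall\,n\ge2,
\end{equation}
where $C$ depends only on $q$.
\end{theorem}

Thus the inequality $\G[h^q]\le Ch$ is the first of a sequence of explicit tests
$M_{n+1}\le CM_n$. These tests close the gap in \eqref{gap}, uniformly in $\Omega$
and $h$. For instance
\[
M_2=mq\,\K[\K[1]]+\tfrac{m(m-1)}2\,\K[1]^2 .
\]
By \eqref{bhnv} and the absorption theorem quoted above, the known conditions on
$\sigma$ become conditions on the tail of one measure.

\begin{corollary}\label{C}
Let $q\ge2$, let $\Omega$ be bounded and smooth, $h=\Po[\sigma]$ and $x\in\Omega$.
\begin{description}
\item[a.] $\nu_x(\{\infty\})=0$ if and only if $\sigma$ vanishes on the null sets
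of $\operatorname{Cap}_{2/q,q'}$.
\item[b.] $\nu_x$ has a finite first moment if and only if
$\Po[\sigma]\in L^q(\Omega,\rho\,dx)$.
\item[c.] $\nu_x$ has compact support in $[0,\infty)$ if and only if
$\sigma\le C\operatorname{Cap}_{2/q,q'}$ for some $C$.
\item[d.] $\nu_x$ is supported in $[0,1]$ if and only if $-\Delta u=u^q$ has a
nonnegative solution with $u=\sigma$ on $\partial\Omega$.
\end{description}
\end{corollary}

\begin{remark}
Let $\lambda^*>0$. The function $t\mapsto(1-\lambda t)^{-1}$ is convex on
$[0,1/\lambda^*]$, so \eqref{rep} gives
\[
\frac1{1-\lambda M_1}\le\Big(\frac{u_\lambda}h\Big)^{q-1}
\le1+\frac{\lambda M_1}{1-\lambda/\lambda^*}\qquad\forall\,\lambda\in(-\infty,\lambda^*).
\]
The left inequality is the sharp estimate of Grigor'yan and Verbitsky \cite{GrV}.
Here it is Jensen's inequality for $\nu_x$.
\end{remark}

For $\lambda>\lambda^*$ there is no nonnegative solution, but the branch does not
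stop. Let
\[
S=\{re^{i\theta}:\ r\ge0,\ 0\le\theta\le\beta\}.
\]
The two edges of $S$ carry the source equation and the absorption equation.

\begin{theorem}\label{T3}
Let $q\ge2$, let $\Omega$ be bounded and smooth, and $h=\Po[\sigma]$.
\begin{description}
\item[1.] Assume that $\sigma$ has a bounded density. For every $\lambda>0$,
exactly one of the following holds: \eqref{pde} has a nonnegative solution, or it
has a nonreal solution in $L^{q+1}(\Omega;S)$. In the second case this solution is
unique in $L^{q+1}(\Omega;S)$, and it is the limit in $L^q(\Omega)$ of
$u_{\lambda e^{i\alpha}}$ as $\alpha\downarrow0$.
\item[2.] Assume that $q>2$ and that $\sigma$ vanishes on the null sets of
$\operatorname{Cap}_{2/q,q'}$. There is a sequence $\delta_j\downarrow0$ with the
following property. For a.e. $\lambda>0$, the functions $u_{\lambda e^{i\alpha}}$
converge in $L^q_{loc}(\Omega)$ as $\alpha\downarrow0$ to an $S$-valued solution
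$u$ of $-\Delta u=\lambda u^q$, and
\begin{equation}\label{trace}
\lim_{j\to\infty}\frac1{\delta_j}\int_{\{\rho<\delta_j\}}|u-\Po[\sigma]|\,dx=0 .
\end{equation}
This solution is real if and only if $\lambda\le\lambda^*$.
\end{description}
These limits belong to $H^1_{loc}(\Omega)$. They are of class $C^2$ in $\Omega$ if
$N<2+\frac{4}{q-1}\big(q+\sqrt{q^2-q}\,\big)$, in particular if $N\le10$.
\end{theorem}

Statement 1 contains the classical problem $-\Delta v=\lambda(1+v)^q$, $v=0$ on
$\partial\Omega$, which has no nonnegative weak solution beyond $\lambda^*$
\cite{BCMR}. It holds in all dimensions. In particular it covers the singular
extremal solutions of \cite{BV}, at which the branch ends without turning. In
statement 2 we claim neither uniqueness nor that $u\in L^q(\Omega,\rho\,dx)$.

The restriction on $q$ in Theorem \ref{T1} cannot be removed.

\begin{theorem}\label{T4}
Let $1<q<2$ and let $\Omega$ be bounded and smooth. There exist a measure $\sigma$
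with smooth positive density and a point $x\in\Omega$ such that the positive
solutions of \eqref{pde}, $\lambda<0$, have no representation \eqref{rep} at $x$.
\end{theorem}

\begin{remark}
The closest earlier result that we know is due to Barnsley and Bessis \cite{BB},
who introduced the idea of reading such an equation as a moment problem. For a
quadratic absorption and regular data, they continued the solution to a half-plane
of coupling constants, wrote it as the Laplace transform of a positive measure,
and deduced Pad\'e bounds. The scalar analogue of \eqref{rep}, for
$\phi=1+\lambda\phi^q$, is the positive definiteness of the Fuss--Catalan numbers
\cite{Ml}. Invariant convex sets were used for the complex equation
$u_t=\Delta u+u^2$ in \cite{GNSY}. Selecting a solution by the sign of its
imaginary part is familiar for the quadratic vector equation \cite{AEK}. Lemma
\ref{Far} below is a complex counterpart of Farina's estimate for stable solutions
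\cite{Fa}.
\end{remark}

\section{Equations in a sector}

In this section $q\ge2$, so that $m\ge1$ and $\beta\le\pi$. We write $A\asymp B$
when the ratio $A/B$ is bounded above and below by positive constants. Let
$\mathcal S$ be the class of functions
\[
F(\lambda)=\int_{[0,\infty)}\frac{d\nu(t)}{1-\lambda t},\qquad\lambda\in\Lambda,
\]
where $\nu$ is a probability measure on $[0,\infty]$. We use the following
classical facts on Stieltjes functions, see \cite[Chapters 2, 6, 7]{SSV}.
\begin{description}
\item[(S1)] A function $F$ holomorphic in $\Lambda$ belongs to $\mathcal S$ if and
only if $0\le F\le1$ on $(-\infty,0)$ and $\Imm F\ge0$ in the upper half-plane.
The measure $\nu$ is unique, and $\nu(\{\infty\})=1-F(0^-)$.
\item[(S2)] If $F_j\in\mathcal S$ converge pointwise on $(-\infty,0)$, then their
measures converge weakly on $[0,\infty]$. Hence the $F_j$ converge in $\Lambda$ to
an element of $\mathcal S$.
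\item[(S3)] The measure $\nu$ is supported in $[0,1/\lambda_0]$ if and only if
$F|_{(-\infty,0)}$ extends to a real analytic function on $(-\infty,\lambda_0)$
with $F(0)=1$. This follows from the Stieltjes inversion formula.
\end{description}

\begin{lemma}\label{St}
If $F\in\mathcal S$, then $F^{1/m}\in\mathcal S$. For $\lambda\in\Lambda$,
\[
|F(\lambda)|\asymp F(-1),\qquad|1-F(\lambda)|\asymp1-F(-1),
\]
with constants depending only on $\lambda$.
\end{lemma}

\begin{proof}
We have $|1-\lambda t|\asymp1+t$. As $t$ runs over $[0,\infty]$, each of
$\frac1{1-\lambda t}$ and $\frac{-\lambda t}{1-\lambda t}$ stays in a convex cone
of opening $|\arg(-\lambda)|<\pi$. This gives the estimates. It also shows that
$F$ omits $(-\infty,0]$ unless $F\equiv0$. Then $F^{1/m}\in\mathcal S$ by (S1).
\end{proof}

Let $D$ be a bounded smooth domain, $H_D$ the harmonic extension operator, and
$a\in(0,1)$. For $\vartheta\in(0,\beta)$, a function is said to be of \emph{type
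$\vartheta$} if it takes all its values in $\{z\ne0:0\le\arg z\le\vartheta\}$, or
all of them in the conjugate sector. These sectors are convex because
$\beta\le\pi$. This is where $q\ge2$ is needed.

\begin{proposition}\label{Sec}
Let $g\in C^{2,a}(\partial D)$ be of type $\vartheta$. The problem
\[
\Delta U=U^q~~\text{in }D,\qquad U=g~~\text{on }\partial D
\]
has a unique solution $U=U_D[g]\in C^{2,a}(\overline D)$ with values in the same
sector, and
\begin{equation}\label{up}
|U_D[g]|\le C_\vartheta\,H_D[|g|].
\end{equation}
If $\tau\mapsto g_\tau\in C^{2,a}(\partial D)$ is holomorphic and each $g_\tau$ is
of some type $\vartheta(\tau)<\beta$, then $\tau\mapsto U_D[g_\tau]$ is
holomorphic.
\end{proposition}

\begin{proof}
By conjugation we may assume $0\le\arg g\le\vartheta$. We study $\Delta U=sU^q$
for $s\in[0,1]$. Let $U=re^{i\theta}$ be a solution with $r>0$ and
$|\theta|<\beta$ on $\overline D$. Then
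\begin{equation}\label{polar}
\Delta r=r|\nabla\theta|^2+sr^q\cos m\theta,\qquad
\dv(r^2\nabla\theta)=sr^{q+1}\sin m\theta .
\end{equation}

{\it Step 1: the argument.} Since $\sin(m\theta)/\theta\ge0$, the maximum
principle gives
\[
\min\{0,\min_{\partial D}\theta\}\le\theta\le\max\{0,\max_{\partial D}\theta\}.
\]
In particular $0\le\theta\le\vartheta$.

{\it Step 2: the modulus.} Put $b=\tan(m\vartheta/2)$ and $y=re^{b\theta}$. From
\eqref{polar},
\[
\frac{\Delta y}{y}=(1+b^2)|\nabla\theta|^2+sr^m(\cos m\theta+b\sin m\theta).
\]
The last bracket equals $\cos(m\theta-m\vartheta/2)/\cos(m\vartheta/2)\ge1$. Hence
$y$ is subharmonic, and \eqref{up} holds with $C_\vartheta=e^{b\vartheta}$.

Next, $\ell=\Ree(e^{-i\vartheta/2}U)$ satisfies $r\cos(\vartheta/2)\le\ell\le r$.
So $\Delta\ell\le r^q\le C\ell$, with $C$ independent of $s$. Comparing $\ell$
with the solution of $\Delta\ell_0=C\ell_0$ having the same boundary values, we
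get $r\ge c>0$, with $c$ independent of $s$.

{\it Step 3: invertibility.} Let $V\in C^a(\overline D)$ take its values in the
closed convex cone $\{0\le\arg z\le m\vartheta\}$. If $-\Delta w+Vw=0$ and $w=0$
on $\partial D$, then
\[
0=\Ree\Big(e^{-im\vartheta/2}\int_D(|\nabla w|^2+V|w|^2)\,dx\Big)
\ge\cos(m\vartheta/2)\int_D|\nabla w|^2dx,
\]
so $w=0$. By the Fredholm alternative, the Dirichlet problem for $-\Delta+V$ is
uniquely solvable in $C^{2,a}(\overline D)$. This applies to the linearization,
where $V=sqU^m$. It also applies to the difference of two solutions, where
\[
V=sq\int_0^1(\xi U_1+(1-\xi)U_2)^m\,d\xi .
\]
Uniqueness follows.

{\it Step 4: conclusion.} For $s=0$, the function $H_D[g]$ is a solution with
values in the sector. The set of $s$ for which such a solution exists is closed,
by Step 2 and Schauder estimates. It is open by Step 3 and the implicit function
theorem: the nearby solutions satisfy $r>0$ and $|\theta|<\beta$, so Step 1 puts
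them in the sector. Hence this set contains $s=1$.

In the same way, the holomorphic implicit function theorem gives a holomorphic
family of solutions with data $g_\tau$ near any $\tau_0$. By Step 1 and uniqueness
it coincides with $U_D[g_\tau]$.
\end{proof}

For positive data, Kato's inequality shows that $|U_D[g_1]-U_D[g_2]|$ is
subharmonic. Thus
\begin{equation}\label{kato}
|U_D[g_1]-U_D[g_2]|\le H_D[|g_1-g_2|]\qquad\text{if }g_1,g_2>0 .
\end{equation}

The constant in \eqref{up} blows up when the source equation is approached. The
next estimate does not degenerate. The positivity of the argument plays in it the
role that stability plays for real solutions.

\begin{lemma}\label{Far}
Let $U=re^{i\theta}$, with $r>0$ and $0<\theta\le\beta$, be a classical solution
of $-\Delta U=r^qe^{iq\theta}$ in an open set $D$. If
$1\le\gamma<q+\sqrt{q^2-q}$, then
\begin{equation}\label{far}
\int_D\big(r^{2\gamma-2}|\nabla U|^2+r^{2\gamma+m}\big)\zeta^2dx
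\le C(q,\gamma)\int_Dr^{2\gamma}|\nabla\zeta|^2dx
\end{equation}
for every Lipschitz function $\zeta$ with compact support in $D$. Consequently $U$
is bounded in $H^1_{loc}(D)\cap L^{2\gamma+m}_{loc}(D)$ by constants which do not
depend on $U$.
\end{lemma}

\begin{proof}
We now have
\begin{equation}\label{polar2}
-\Delta r+r|\nabla\theta|^2=r^q\cos m\theta,\qquad
-\dv(r^2\nabla\theta)=r^{q+1}\sin m\theta .
\end{equation}
The assumption on $\gamma$ means that $(\gamma-1)^2<m(2\gamma-1)$. So we can fix
$\kappa>1/m$ with $\kappa(\gamma-1)^2<2\gamma-1$. Put $X=\nabla r/r$ and
$Z=\nabla\theta/\theta$. Multiply the second equation by
$\kappa r^{2\gamma-2}\zeta^2/\theta$ and the first by $r^{2\gamma-1}\zeta^2$,
integrate by parts, and subtract. The result is
\begin{multline*}
\int r^{2\gamma+m}\Big(\kappa\frac{\sin m\theta}\theta-\cos m\theta\Big)\zeta^2
+\int r^{2\gamma}\big(Q(X,Z)+|\nabla\theta|^2\big)\zeta^2\\
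=2\int r^{2\gamma}\zeta\,(\kappa Z-X)\cdot\nabla\zeta,
\end{multline*}
where
\[
Q(X,Z)=(2\gamma-1)|X|^2-2\kappa(\gamma-1)X\cdot Z+\kappa|Z|^2 .
\]
The form $Q$ is positive definite. Since $\kappa m>1$, the continuous function
$\kappa m\frac{\sin\xi}\xi-\cos\xi$ is positive on $[0,\pi]$. Young's inequality
now gives \eqref{far}.

Finally take $\zeta=\chi^k$, with $0\le\chi\in C_c^\infty(D)$ and
$k=(2\gamma+m)/m$. H\"older's inequality yields
$\int r^{2\gamma+m}\chi^{2k}\le C\int|\nabla\chi|^{2k}$. The gradient bound
follows from \eqref{far} with $\gamma=1$.
\end{proof}

\section{Proof of the main results}

We fix an exhaustion of $\Omega$ by bounded smooth domains $D_j\Subset D_{j+1}$.
By a \emph{potential} we mean a function $\G[f]\not\equiv\infty$ with $f\ge0$.
Three consequences of the Riesz decomposition will be used.
\begin{itemize}
\item If $p$ is a continuous potential, then $H_{D_j}[p]\to0$.
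\item A harmonic function whose modulus is below a potential vanishes.
\item A nonnegative superharmonic function $w\in C^2(\Omega)$ which is below a
potential equals $\G[-\Delta w]$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T1}]
{\it Step 1: the representation.} For $\lambda\in\Lambda$ set
\[
u_{j,\lambda}=(-\lambda)^{-1/m}\,U_{D_j}\big[(-\lambda)^{1/m}h\big],\qquad
F_j(x,\lambda)=\big(u_{j,\lambda}(x)/h(x)\big)^m .
\]
By Proposition \ref{Sec}, $u_{j,\lambda}$ solves $-\Delta u=\lambda u^q$ in $D_j$
and equals $h$ on $\partial D_j$. It takes its values in $S_\lambda$ and is
holomorphic in $\lambda$. If $\lambda=|\lambda|e^{i\alpha}$ with $0<\alpha<\pi$,
then $0\le\arg F_j\le\pi-\alpha$. If $\lambda<0$, then $0<F_j\le1$. Hence
$F_j(x,\cdot)\in\mathcal S$ by (S1). Let $\nu_x^j$ be its measure.

For $\lambda<0$, the comparison principle shows that $u_{j,\lambda}$ decreases to
the largest solution between $0$ and $h$. By (S2), $\nu_x^j$ converges weakly to a
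measure $\nu_x$, and $u_{j,\lambda}$ converges to the function \eqref{rep} for
every $\lambda\in\Lambda$. By \eqref{up} and elliptic estimates, $u_\lambda$ is a
$C^2$ solution of $-\Delta u=\lambda u^q$. We put
\[
\phi(x,\lambda)=u_\lambda(x)/h(x),\qquad F=\phi^m .
\]
By Lemma \ref{St}, both $F(x,\cdot)$ and $\phi(x,\cdot)$ belong to $\mathcal S$,
and
\begin{equation}\label{cmp}
|u_\lambda|\asymp u_{-1},\qquad|h-u_\lambda|\asymp h-u_{-1},
\end{equation}
with constants depending only on $\lambda$.

{\it Step 2: {\bf 1} implies {\bf 3}.} Let $v=h-\G[v^q]$ with $v>0$. Then
$v\le u_{-1}\le h$. So $h-u_{-1}$ is below a potential, and therefore equals
$\G[u_{-1}^q]$. By \eqref{cmp}, $u_\lambda$ does not vanish and
$\G[|u_\lambda|^q]$ is finite. The harmonic function
$u_\lambda-h-\lambda\G[u_\lambda^q]$ is bounded in modulus by a potential, so it
is zero. Thus $u_\lambda$ is a sectorial solution. That {\bf 3} implies {\bf 2} is
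obvious.

{\it Step 3: uniqueness, and {\bf 2} implies {\bf 1}.} Let $u$ be a sectorial
solution for some $\lambda\in\Lambda$. The idea is to deform its boundary values
holomorphically into positive ones, for which \eqref{kato} is available. By
conjugation we may assume $\vartheta:=\vartheta_\lambda\ge0$. Write
$(-\lambda)^{1/m}u=re^{i\theta}$ with $0\le\theta\le\vartheta$. For $\tau$ in
$\Sigma=\{\vartheta|\Imm\tau|<\beta\}$ put
\[
g_\tau=re^{\tau\theta},\qquad\tilde g_\tau=|\lambda|^{1/m}h\,e^{\tau\vartheta}.
\]
These are admissible data in Proposition \ref{Sec}. For fixed $x$, the functions
\[
W_j(\tau)=U_{D_j}[g_\tau](x)-U_{D_j}[\tilde g_\tau](x)
\]
are therefore holomorphic in $\Sigma$. Let $p=\G[|u|^q]$. We have
$|u|\le h+|\lambda|p$, and the right-hand side is superharmonic. So \eqref{up}
shows that the $W_j$ are locally uniformly bounded in $\Sigma$.

For real $\tau$, the map $re^{i\theta}\mapsto re^{\tau\theta}$ is Lipschitz on the
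sector $\{0\le\theta\le\vartheta\}$. Hence
\[
|g_\tau-\tilde g_\tau|\le C|u-h|\le C|\lambda|\,p,
\]
and $W_j(\tau)\to0$ by \eqref{kato}. By Vitali's theorem, $W_j\to0$ in all of
$\Sigma$. At the point $i\in\Sigma$ we have
\[
W_j(i)=(-\lambda)^{1/m}\big(u(x)-u_{j,\lambda}(x)\big).
\]
Therefore $u=u_\lambda$. Now \eqref{cmp} gives $h-u_{-1}\le Cp$. Hence
$h-u_{-1}=\G[u_{-1}^q]$, and $h$ is good.

{\it Step 4: {\bf 1} is equivalent to {\bf 4}.} As $s\downarrow0$, $u_{-s}$
increases to a harmonic function $h_0\le h$, and
$\nu_x([0,\infty))=(h_0(x)/h(x))^m$. So statement {\bf 4} at one point means that
$h_0\equiv h$. If $h$ is good, then $h-h_0\le h-u_{-1}$, which is a potential, so
$h_0=h$.

Conversely assume $h_0=h$. Then $u_{-s}>0$ for all $s>0$. Let $k_s\le h$ be the
least harmonic majorant of $u_{-s}$, so that $u_{-s}=k_s-s\G[u_{-s}^q]$. By Step
3, $k_s$ is good, and there is $v>0$ with $v=k_s-\G[v^q]$. Since $v\le h$, we have
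$v\le u_{-1}\le k_1$. But $k_s$ is the least harmonic majorant of $v$, so
$u_{-s}\le k_s\le k_1$. Letting $s\downarrow0$ we get $k_1=h$, that is, $h$ is
good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Statements {\bf 2} and {\bf 3} are clearly equivalent at each point. We denote the
given parameter by $\lambda_0$.

{\it Step 1: {\bf 1} implies {\bf 2} at every point.} Let $u\ge0$ be a solution,
and fix $j$. A radial mollification $\bar u$ of $u$ at a small scale is smooth on
$\overline D_j$. It satisfies $\bar u\ge h$ and, by Jensen's inequality,
$-\Delta\bar u\ge\lambda_0\bar u^q$. For $0\le\lambda\le\lambda_0$, monotone
iteration from $h$ therefore gives a minimal classical solution $v_\lambda$ of
\[
-\Delta v=\lambda v^q~~\text{in }D_j,\qquad v=h~~\text{on }\partial D_j .
\]
It increases with $\lambda$. Also $v_\lambda\le u$, because
$u\ge h+\lambda_0\G_{D_j}[u^q]$.

For $\lambda<\lambda_0$, the function $z=v_{\lambda_0}-v_\lambda\ge0$ satisfies
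\[
-\Delta z\ge q\lambda v_\lambda^mz+(\lambda_0-\lambda)v_{\lambda_0}^q .
\]
So the first Dirichlet eigenvalue of $-\Delta-q\lambda v_\lambda^m$ is positive.
The implicit function theorem gives a real analytic branch through $v_\lambda$ of
positive solutions with the same property. Let $v$ be such a solution, with
parameter $\lambda'$. If $\lambda'\ge0$, then
$-\Delta(v-v_{\lambda'})\le q\lambda'v^m(v-v_{\lambda'})$, which forces
$v=v_{\lambda'}$. If $\lambda'<0$, then $v=u_{j,\lambda'}$ by uniqueness.

Hence $(v_\lambda(x)/h(x))^m$ is a real analytic extension of $F_j(x,\cdot)$ to
$[0,\lambda_0)$. By (S3), $\nu_x^j$ is supported in $[0,1/\lambda_0]$, and so is
its limit $\nu_x$. Letting $j\to\infty$ also shows that the function \eqref{rep}
satisfies $u_\lambda\le u$ for $0<\lambda<\lambda_0$. By monotone convergence,
$u_{\lambda_0}\le u$.

{\it Step 2: {\bf 2} at one point $x_0$ implies {\bf 1}.} By Theorem \ref{T1}, $h$
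is good. Thus $\phi=1+\lambda\K[\psi]$ for $\lambda<0$, where
$\psi=\phi^q=\phi F$. Functions of $\mathcal S$ have nonnegative derivatives of
all orders on $(-\infty,0)$. So
\[
\psi(y,\lambda)=\sum_{k\ge0}c_k(y)(\lambda+1)^k\quad\text{for }|\lambda+1|<1,
\qquad\text{with }c_k\ge0 .
\]
By Tonelli's theorem, for every $x$ and $-1\le\lambda<0$,
\begin{equation}\label{ser}
\frac{\phi(x,\lambda)-1}\lambda=\sum_{k\ge0}\K[c_k](x)\,(\lambda+1)^k .
\end{equation}
Whenever $\nu_x$ is supported in $[0,1/\lambda_0]$, the left-hand side is
holomorphic outside $[\lambda_0,\infty)$. The series then converges, and
\eqref{ser} holds, on $[-1,\lambda_0)$.

We apply this first with $x=x_0$. It shows that for a.e. $y$ the series
$\sum c_k(y)(\lambda+1)^k$ converges on $[-1,\lambda_0)$. Its sum is positive, so
$F(y,\cdot)=\psi(y,\cdot)^{m/q}$ extends analytically to that interval. By (S3),
$\nu_y$ is supported in $[0,1/\lambda_0]$ for a.e. $y$. This holds for all $y$,
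because $y\mapsto\nu_y$ is weakly continuous by (S2).

Now \eqref{ser} is valid on $[-1,\lambda_0)$ for every $x$. It says that
$u_\lambda$ solves \eqref{P} for $0<\lambda<\lambda_0$. Testing the equation with
$\chi^{2q'}$, where $0\le\chi\in C^\infty_c(\Omega)$, bounds $u_\lambda$ in
$L^q_{loc}$ as $\lambda\uparrow\lambda_0$. By monotone convergence,
$u_{\lambda_0}$ is a solution. It is minimal by Step 1.

{\it Step 3: the moments.} If $h$ is good, monotone convergence as $s\downarrow0$
gives
\[
\frac{1-F(x,-s)}s\to M_1(x),\qquad
\frac{1-\phi(x,-s)}s=\K[\psi(\cdot,-s)](x)\to\K[1](x).
\]
Hence $M_1=m\K[1]$. If $h$ is not good, then $M_1=\infty$. In that case
$\K[1]=\infty$ as well, because $h-u_{-1}\le\G[h^q]$. Since
$M_1\le1/\lambda^*$, an unbounded $M_1$ forces $\lambda^*=0$.

Let $M_1$ be bounded. Recall that a supersolution of \eqref{P} yields a solution
by monotone iteration. The function $\frac qmh$ is a supersolution for
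$\lambda\le(m/q)^q/R_0$. This gives \eqref{gap}, and in particular $\lambda^*>0$.
Near $\lambda=0$, the function $\phi$ is then holomorphic and bounded uniformly in
$x$. Writing $\phi=\sum a_k\lambda^k$ and $\phi^q=\sum b_k\lambda^k$, we obtain
\[
a_0=1,\qquad a_{k+1}=\K[b_k],\qquad\phi^m=\sum M_k\lambda^k .
\]
As $M_1>0$, all the moments are positive. By the Cauchy--Schwarz inequality,
$M_{n+1}/M_n$ is nondecreasing in $n$, and it is at most $1/\lambda^*$. This
proves the first inequality in \eqref{hier}.

{\it Step 4: the second inequality in \eqref{hier}.} Multiplying $h$ by a
constant, we may assume $R_n=1$. Then $1=M_0\ge M_1\ge\dots\ge M_n>0$ in $\Omega$.
By the Enestr\"om--Kakeya theorem, the polynomial
\[
\Pi(x,\lambda)=\sum_{k=0}^nM_k(x)\lambda^k
\]
has no zero in $|\lambda|<1$. Let $\Phi=\Pi^{1/m}$, with $\Phi(x,0)=1$. The
functions $\Phi$ and $\Phi^q=\Pi\Phi$ are holomorphic in the unit disc and bounded
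there by $(n+1)^2$. Their Taylor coefficients up to order $n$ are $a_k$ and $b_k$
respectively.

Let $0<\lambda<1$ and $\eta=2(n+1)^2\lambda^{n+1}/(1-\lambda)$. Cauchy's estimates
and $\K[1]\le1$ give
\[
1+\lambda\K[\Phi^q]\le1+\sum_{k=0}^{n-1}\K[b_k]\lambda^{k+1}+\frac\eta2
=\sum_{k=0}^na_k\lambda^k+\frac\eta2\le\Phi+\eta .
\]
If $\eta<1$, it follows that $h\Phi/(1-\eta)$ is a supersolution for the parameter
$\lambda(1-\eta)^m$. For large $n$ take $\lambda=1-4\log n/n$. Then $\eta=O(1/n)$,
so $\lambda^*\ge1-C\log n/n$. The remaining values of $n$ are covered by
\eqref{gap} and $R_0\le R_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In both statements $h$ is good. For $t>0$ and $0<\alpha<\pi$, Lemma \ref{Far}
applies to
\[
t^{1/m}e^{i\alpha/m}u_{te^{i\alpha}}\qquad\text{and}\qquad
t^{1/m}e^{i\alpha/m}u_{j,te^{i\alpha}},
\]
whose arguments lie in $[\alpha/m,\beta]$. So $u_{te^{i\alpha}}$ is bounded in
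$H^1_{loc}\cap L^{2\gamma+m}_{loc}$ uniformly in $\alpha$, and every limit $u$ as
$\alpha\downarrow0$ belongs to these spaces. Under the stated condition on $N$, we
can choose $\gamma$ with $(2\gamma+m)/m>N/2$. Then $|u|^m\in L^s_{loc}$ for some
$s>N/2$. Hence $u$ is locally bounded, and so of class $C^2$.

{\it Step 1: a global bound for bounded data.} Let $A=t^{1/m}\sup h$ and
$r=t^{1/m}|u_{j,te^{i\alpha}}|$. Put $T=\min\{(r-2A)^+,A\}$. Since $r\le A$ on
$\partial D_j$, the function $T$ has compact support in $D_j$. By \eqref{polar2}
we have $-\Delta r\le r^q$, so that $\int|\nabla T|^2\le A\int r^q$. We use
\eqref{far} with $\gamma=1$ and $\zeta=T/A$. Since $r\le3A$ a.e. on
$\{\nabla T\ne0\}$, we find
\[
\int_{D_j}r^{q+1}\le(3A)^{q+1}|\Omega|+C\int_{D_j}|\nabla T|^2
\le(3A)^{q+1}|\Omega|+CA\int_{D_j}r^q .
\]
By Young's inequality and Fatou's lemma,
\begin{equation}\label{glob}
\|u_{te^{i\alpha}}\|_{L^{q+1}(\Omega)}\le C(q)\,|\Omega|^{\frac1{q+1}}\sup h .
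\end{equation}
With the $H^1_{loc}$ bound, this makes $\{u_{te^{i\alpha}}\}$ precompact in
$L^q(\Omega)$. Each limit point as $\alpha\downarrow0$ is a solution of \eqref{P}
in $L^{q+1}(\Omega;S)$, with $\lambda=t$.

If $t>\lambda^*$, such a limit point is not real, since a real $S$-valued solution
satisfies $u\ge h$. If $t<\lambda^*$, the limit is the minimal solution $u_t$. So
$u_t$ satisfies \eqref{glob}, and by monotone convergence so does $u_{\lambda^*}$.

{\it Step 2: uniqueness.} To finish the proof of statement {\bf 1}, it suffices to
show that two solutions $u,\tilde u\in L^{q+1}(\Omega;S)$ coincide as soon as $u$
is not real. Write $u=re^{i\theta}$ and
\[
v=\Imm u=r\sin\theta,\qquad v^*=\Imm(e^{i\beta}\bar u)=r\sin(\beta-\theta).
\]
We have $q\beta=\beta+\pi$, and $|\sin q\xi|\le C\sin\xi$ on $[0,\beta]$. It
follows that
\[
|\Delta v|\le Cr^mv,\qquad|\Delta v^*|\le Cr^mv^* .
\]
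Neither function vanishes identically. Indeed $v^*=v$ if $q=2$, and $v^*$ has
boundary value $\sigma\sin\beta\ne0$ if $q>2$.

We use the strong maximum principle of Ancona \cite{An}, see also \cite{BPo}. It
states that if $w\ge0$, $\Delta w\in L^1_{loc}$ and $\Delta w\le Vw$ with
$0\le V\in L^1_{loc}$, then $w>0$ a.e. or $w\equiv0$. We conclude that $u$ lies
a.e. in the interior of the convex set $S$.

Consequently $w=u-\tilde u$ satisfies $w=t\G[Vw]$, where
\[
V=q\int_0^1(\xi u+(1-\xi)\tilde u)^m\,d\xi,\qquad\Imm V>0~~\text{a.e.}
\]
Here $w\in L^{q+1}$ and $Vw=u^q-\tilde u^q\in L^{(q+1)/q}$. Let
$e^{\varepsilon\Delta}$ be the Dirichlet heat semigroup. The operator
$e^{\varepsilon\Delta}\G$ has a bounded real symmetric kernel, so
$\int Vw\,\overline{e^{\varepsilon\Delta}w}\,dx$ is real. Letting
$\varepsilon\to0$ we get $\int\Imm V\,|w|^2dx=0$. Hence $w=0$.

{\it Step 3: measure data.} Let $q>2$. For each $x$, the function $F(x,\cdot)$ has
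finite nontangential limits at a.e. $t>0$. By Fubini's theorem, for a.e. $t$ the
functions $u_{te^{i\alpha}}$ converge a.e. in $\Omega$ to a function which we
denote by $u_t$. They converge in $L^q_{loc}$, because they are bounded in
$L^{q+1}_{loc}$. So $u_t$ is an $S$-valued solution of the equation in $\Omega$.

To identify its boundary values we use Kolmogorov's argument. Put $s=1/m<1$ and
$g=F(x,\cdot)-1$. In the upper half-plane $\Imm g>0$, so
$\Ree(-ig)^s$ is a harmonic function comparable to $|g|^s$. It dominates the
Poisson integral of its boundary values. By Lemma \ref{St},
\[
\int_0^\infty\frac{|g(t+i0)|^s}{1+t^2}\,dt\le C|g(i)|^s
\le C\big(1-\phi(x,-1)\big)^s .
\]
Since $|z^s-1|\le C|z-1|^s$ for $\Imm z\ge0$, this gives
\[
\int_0^\infty\frac{|u_t-h|}{1+t^2}\,dt\le C\,h^{1-s}\big(\G[u_{-1}^q]\big)^s
\qquad\text{a.e. in }\Omega .
\]
As $\delta\to0$, the integral of $h$ over $\{\rho<\delta\}$ is $O(\delta)$, and
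the integral of a potential is $o(\delta)$. By H\"older's inequality,
\[
\frac1\delta\int_{\{\rho<\delta\}}|u_t-h|\,dx\to0\qquad
\text{in }L^1\Big((0,\infty),\frac{dt}{1+t^2}\Big).
\]
This gives \eqref{trace} for a.e. $t$, along a suitable sequence $\delta_j$.

If $t<\lambda^*$, then $u_t$ is the minimal solution, which is real. Conversely,
if $u_t$ is real, it is a nonnegative superharmonic function. So
$u_t=t\G[u_t^q]+\Po[\mu]$ for some measure $\mu$, and \eqref{trace} forces
$\mu=\sigma$. Hence $t\le\lambda^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Here $0<m<1$. Suppose that the representation holds for all smooth positive data
and at all points. Fix $y\in\partial\Omega$, with inner normal $n$, and a smooth
function $f\ge0$, $f\not\equiv0$, which vanishes near $y$. For $s>0$ and
$\eta\ge0$, let $v_s^\eta$ be the nonnegative solution of $\Delta v=sv^q$ with
boundary value $f+\eta$.

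For $\eta>0$, formula \eqref{rep} shows that $s\mapsto-(v_s^\eta(x))^m$ is
operator monotone on $(0,\infty)$. The operator monotone functions form a convex
cone which contains the constants and is closed under pointwise limits, see
\cite[Chapter 12]{SSV}. By boundary regularity and Hopf's lemma,
\[
c(s):=\partial_nv_s^0(y)=\lim_{\eta\downarrow0}\lim_{\delta\downarrow0}
\frac{(v_s^\eta(y+\delta n))^m-\eta^m}{m\eta^{m-1}\delta}>0 .
\]
So $-c$ is operator monotone. Then $1/c$ is positive and operator monotone, hence
concave. It follows that $c(s)\ge c(1)/s$ for $s\ge1$.

On the other hand, $s^{1/m}v_s^0$ solves $\Delta V=V^q$ and vanishes on
$\partial\Omega$ near $y$. Its extension by zero is a subsolution in a fixed ball
centred at $y$. By the Keller--Osserman estimate it is bounded near $y$, uniformly
in $s$, and so is its normal derivative at $y$. Thus $c(s)\le Cs^{-1/m}$. Since
$1/m>1$, this is a contradiction for large $s$.
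\end{proof}

\section{Extension to operators with Hardy potentials}

Let $W$ be a real, locally H\"older continuous function in $\Omega$. Assume that
$L=-\Delta-W$ has a positive minimal Green function. An example is
$W=\kappa\rho^{-2}$, with $\kappa$ below the Hardy constant of $\Omega$. For Hardy
potentials, a capacity criterion for small data is given in
\cite[Section 4]{BHNV}.

\begin{theorem}
Let $q\ge2$, let $\G$ be the Green operator of $L$, and let $h$ be a positive
solution of $Lh=0$. Then Theorems \ref{T1} and \ref{T2} hold for the equation
$Lu=\lambda u^q$, with the same constant in \eqref{hier}.
\end{theorem}

\begin{proof}
On each $D\Subset\Omega$ the operator $L$ satisfies the maximum principle, and its
quadratic form is positive definite. We let $H_D$ be the $L$-harmonic extension.
In the proof of Proposition \ref{Sec}, the equation for $\theta$ is unchanged
because $W$ is real. Step 2 gives $Ly\le0$ and $L\ell\ge-C\ell$. In Step 3,
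$|\nabla w|^2$ is replaced by $|\nabla w|^2-W|w|^2$. So the proposition and
\eqref{kato} hold for $L$.

The proofs of Theorems \ref{T1} and \ref{T2} then apply, using the Riesz
decomposition for $L$. The only change concerns the mollification in Step 1 of the
proof of Theorem \ref{T2}. As its scale tends to $0$, we have on $\overline D_j$
\[
\bar u\ge(1-o(1))h,\qquad
L\bar u\ge\lambda_0\bar u^q-o(1)\bar u\ge(\lambda_0-o(1))\bar u^q .
\]
A multiple of $\bar u$ is therefore a smooth supersolution above $h$ for any given
$\lambda_1<\lambda_0$. We carry out that step with $\lambda_1$ and let
$\lambda_1\uparrow\lambda_0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AEK} O. Ajanki, L. Erd\H os, T. Kr\"uger, Singularities of solutions to
quadratic vector equations on the complex upper half-plane, Comm. Pure Appl. Math.
70 (2017).
\bibitem{An} A. Ancona, Une propri\'et\'e d'invariance des ensembles absorbants
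par perturbation d'un op\'erateur elliptique, Comm. Partial Differential Equations
4 (1979).
\bibitem{BP} P. Baras, M. Pierre, Crit\`ere d'existence de solutions positives
pour des \'equations semi-lin\'eaires non monotones, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire 2 (1985).
\bibitem{BB} M. F. Barnsley, D. Bessis, Pad\'e approximant bounds on the positive
solutions of some nonlinear elliptic equations, Proc. Roy. Soc. Edinburgh Sect. A
(1979).
\bibitem{BHNV} M.-F. Bidaut-V\'eron, G. Hoang, Q.-H. Nguyen, L. V\'eron, An
elliptic semilinear equation with source term and boundary measure data: the
supercritical case, J. Funct. Anal. 269 (2015).
\bibitem{BVi} M.-F. Bidaut-V\'eron, L. Vivier, An elliptic semilinear equation
with source term involving boundary measures: the subcritical case, Rev. Mat.
Iberoamericana 16 (2000).
\bibitem{BY} M.-F. Bidaut-V\'eron, C. Yarur, Semilinear elliptic equations and
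systems with measure data: existence and a priori estimates, Adv. Differential
Equations 7 (2002).
\bibitem{BC} H. Brezis, X. Cabr\'e, Some simple nonlinear PDE's without solutions,
Boll. Unione Mat. Ital. (8) 1-B (1998).
\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel, A. Ramiandrisoa, Blow up for
$u_t-\Delta u=g(u)$ revisited, Adv. Differential Equations 1 (1996).
\bibitem{BPo} H. Brezis, A. C. Ponce, Remarks on the strong maximum principle,
Differential Integral Equations 16 (2003).
\bibitem{BV} H. Brezis, J. L. V\'azquez, Blow-up solutions of some nonlinear
elliptic problems, Rev. Mat. Univ. Complut. Madrid 10 (1997).
\bibitem{DK} E. B. Dynkin, S. E. Kuznetsov, Superdiffusions and removable
singularities for quasilinear partial differential equations, Comm. Pure Appl.
Math. 49 (1996).
\bibitem{Fa} A. Farina, On the classification of solutions of the Lane--Emden
equation on unbounded domains of $\mathbb R^N$, J. Math. Pures Appl. 87 (2007).
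\bibitem{GV} A. Gmira, L. V\'eron, Boundary singularities of solutions of some
nonlinear elliptic equations, Duke Math. J. 64 (1991).
\bibitem{GrV} A. Grigor'yan, I. Verbitsky, Pointwise estimates of solutions to
semilinear elliptic equations and inequalities, J. Anal. Math. 137 (2019);
arXiv:1511.03188.
\bibitem{GNSY} J.-S. Guo, H. Ninomiya, M. Shimojo, E. Yanagida, Convergence and
blow-up of solutions for a complex-valued heat equation with a quadratic
nonlinearity, Trans. Amer. Math. Soc. 365 (2013).
\bibitem{KV} N. J. Kalton, I. E. Verbitsky, Nonlinear equations and weighted norm
inequalities, Trans. Amer. Math. Soc. 351 (1999).
\bibitem{LG} J.-F. Le Gall, The Brownian snake and solutions of $\Delta u=u^2$ in
a domain, Probab. Theory Related Fields 102 (1995).
\bibitem{MV} M. Marcus, L. V\'eron, Removable singularities and boundary traces,
J. Math. Pures Appl. 80 (2001).
\bibitem{Ml} W. M\l otkowski, Fuss--Catalan numbers in noncommutative probability,
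Doc. Math. 15 (2010).
\bibitem{SSV} R. Schilling, R. Song, Z. Vondra\v cek, Bernstein Functions: Theory
and Applications, 2nd ed., de Gruyter, 2012.
\end{thebibliography}
\end{document}
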